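\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\varepsilon}

\title{Hereditary Recursion Operators for the rmdKP and rdDym Equations with Nonlinear Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct hereditary recursion operators for the rmdKP and rdDym equations with an arbitrary value of the parameter $\kappa$. Previously they were known for $\kappa=-1$, where the coverings are linear. The new operators are explicit pseudodifferential series. They converge on causal solutions and generate infinite hierarchies of nonlocal symmetries. The construction also applies to the dispersionless KP equation and to $(3+1)$-dimensional systems with polynomial contact Lax pairs.
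\end{abstract}

\section{Introduction}

A recursion operator produces new symmetries of a differential equation from known ones \cite{Olver}. If it is hereditary \cite{Fuchssteiner}, it also controls their commutators. Such operators are usually nonlocal, and they are treated either as pseudodifferential series or as B\"acklund auto-transformations of the tangent covering \cite{Guthrie,Marvan}. They are scarce in more than two independent variables. The KP equation has no regular recursion operator \cite{ZK}, and its known substitute is bilocal \cite{SF}. For dispersionless equations there are general constructions \cite{MS,S17}, but they require a linear covering, that is, a Lax pair without derivatives in the spectral parameter.

This paper deals with B{\l}aszak's families \cite{Blaszak}, the rmdKP equation
\begin{equation}\label{rmdKP}
u_{yy}=u_{tx}+\left(\tfrac12(\kappa+1)u_x^2+u_y\right)u_{xx}+\kappa\,u_xu_{xy}
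\end{equation}
and the rdDym equation
\begin{equation}\label{rdDym}
u_{ty}=u_xu_{xy}+\kappa\,u_yu_{xx}.
\end{equation}
Morozov \cite{M12} found direct and inverse recursion operators for both equations at $\kappa=-1$; for (\ref{rmdKP}) see also \cite{ManakovSantini}. Later work on this case described the algebras of nonlocal symmetries \cite{BKMV} and recursion operators of two-component extensions \cite{KVerb,KVoj}.

For $\kappa\ne-1$ the coverings are nonlinear, see, e.g., \cite{M08}. The paper \cite{M12} ends with the problem of finding recursion operators for nonlinear coverings in more than two independent variables. Sergyeyev \cite{S18} raised the same question for his systems with contact Lax pairs. The closest results known to us are recursion operators for $(1+1)$-dimensional reductions \cite{Zheltukhin}, compatible Poisson brackets on the space of Lax series \cite{Li}, recursion by master symmetries \cite{Fu}, and transformations between symmetries and cosymmetries of some ABC equations \cite{K26}. We know of no recursion operator for (\ref{rmdKP}) or (\ref{rdDym}) with $\kappa\neq-1$.

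We solve this problem in the class of pseudodifferential operators in $D_t$. For every real $\kappa$, each of the two equations has a hereditary recursion operator
\[
\R=S_0+(\kappa+1)\,u_x\,S_1S_0+f_3\,S_2S_1S_0+\dots
\]
Here each $S_k$ is a quotient of two first-order operators with local coefficients, and the $f_k$ are potentials of two-component conservation laws. For $\kappa=-1$ the series reduces to its first term, which gives Morozov's operator. For other $\kappa$ it is an infinite series rather than a finite B\"acklund transformation. It nevertheless converges on causal solutions, has the same kernel as for $\kappa=-1$, and is uniquely determined by the hierarchy that it generates.

The construction combines two known ideas. One is the linearized Lax equation of Marvan and Sergyeyev \cite{MS}. The other, used by G\"urses, Karasu and Sokolov \cite{GKS} in two dimensions, is to multiply the generator of a flow by a Lax function and take the polynomial part. The new step is to recover the generator from the symmetry as a Volterra series. This makes the multiplication an operator on symmetries of the unreduced equation.

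Section \ref{prelim} fixes the definitions. Section \ref{method} gives the general construction and proves the hereditary property. Section \ref{operators} applies it to (\ref{rmdKP}), (\ref{rdDym}) and two further examples. Section \ref{actions} describes the action on symmetries.

\section{Preliminaries}\label{prelim}

The independent variables are $t,y,x^1,\dots,x^d$, and $x=x^1$. Let $\A$ be a commutative algebra of functions on an equation or on a covering over it \cite{KV}, with commuting total derivatives $D_t,D_y,D_{x^i}$. We write $\ell$ for the linearization of the equation, and $\E_\varphi B$ for the linearization of a local function $B$ applied to $\varphi$. Solutions of $\ell\varphi=0$ in $\A$ are symmetries or shadows of nonlocal symmetries.

Let $D_1,D_2$ be two of the total derivatives. A two-component conservation law $D_1r_2=D_2r_1$ defines an Abelian covering by $D_1w=r_1$, $D_2w=r_2$. Its fibre coordinates are $w$ and the derivatives of $w$ in the remaining variables. A \emph{tower} is a sequence of such coverings.

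A \emph{filtered module} is an $\A$-module $V$ with the following structure. It has a decreasing, exhaustive chain of submodules $V_n$, $n\in\mathbb Z$, for which it is complete and separated. The total derivatives act on it continuously, commute, and obey the Leibniz rule. One example is $\A$ with the discrete filtration. We call $V$ a \emph{Volterra module} if $D_y$ and $D_{x^i}$ preserve every $V_n$, while $D_t\colon V_{n+1}\to V_n$ is bijective. Every Volterra module is a module over the ring of pseudodifferential operators
\[
\Psi=\A[D_y,D_{x^1},\dots,D_{x^d}]((D_t^{-1})).
\]

\begin{example}\label{exN}
Let $A$ be an indeterminate function of $t$, with successive primitives $A^{(-1)},A^{(-2)},\dots$ The sums $\sum_{j\le j_0}c_jA^{(j)}$, $c_j\in\A$, form a Volterra module $\mathcal N$. It contains every symmetry that depends linearly on an arbitrary function of $t$ and finitely many of its derivatives.
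\end{example}

An element of $\Psi$ (a matrix, in the case of a system) is a \emph{recursion operator} if it maps $\ker\ell$ to itself in every Volterra module.

For the scalar equations below, this is equivalent to the usual operator identity
\begin{equation}\label{identity}
\ell\circ\R=\bar\R\circ\ell\qquad\text{for some }\bar\R\in\Psi.
\end{equation}
Indeed, in these equations the coefficient of $D_t$ in $\ell$ is $\pm D_x$ or $\pm D_y$. Right multiplication by $\ell$ therefore raises the order in $D_t$ by exactly one. Hence $\Psi\ell$ is closed and $\Psi/\Psi\ell$ is a Volterra module. Applying $\R$ to the class of $1$ gives (\ref{identity}). The converse is immediate.

For a filtered module $V$, let $V\{\mu\}$ consist of the series $W=\sum_{k\in\mathbb Z}W_k\mu^k$ with $W_k\to0$ as $k\to+\infty$. This is a module over $\A((\mu^{-1}))$. We put
\[
W_+=\sum_{k\ge0}W_k\mu^k,\qquad W_-=W-W_+,\qquad \Res W=W_{-1}.
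\]
The notation $W=O(\mu^n)$ means that $W_k=0$ for $k>n$.

\section{Recursion operators for equations with nonlinear coverings}\label{method}

Take constants $a_i,\e_i,c_i$, and put $\vartheta_i=(\e_i\mu+c_i)\partial_\mu$ and $\theta_i=a_i+\vartheta_i$. Define
\begin{equation}\label{bracket}
[g,h]=\sum_i\left(\theta_ig\cdot D_{x^i}h-D_{x^i}g\cdot\theta_ih\right),\qquad
X_g=\sum_i\left(\theta_ig\cdot D_{x^i}-D_{x^i}g\cdot\vartheta_i\right).
\end{equation}
We assume the Jacobi identity. It holds for $d=1$ and for the contact bracket of Section \ref{further}. Then
\begin{equation}\label{rules}
[g,fh]=f[g,h]+X_g(f)\,h,\qquad X_{fg}(f)=fX_g(f),\qquad X_{[g,h]}=[X_g,X_h].
\end{equation}
The first two rules follow directly from (\ref{bracket}), and the third is the first-order part of the Jacobi identity.

Let $B_t$ be a polynomial and $B_y$ a Laurent polynomial in $\mu$, with local coefficients. We consider equations of the form
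\begin{equation}\label{ZS}
K:=D_yB_t-D_tB_y+[B_t,B_y]=0.
\end{equation}
For $j\in\{t,y\}$ put $\nabla_j=D_j-\ad B_j$ and $\X_j=D_j-X_{B_j}$. On the equation we have $[\nabla_t,\nabla_y]=0$ and $[\X_t,\X_y]=0$. Also,
\begin{equation}\label{leibniz}
\nabla_j(gW)=g\nabla_jW+\X_j(g)\,W.
\end{equation}
The linearization of (\ref{ZS}) for variations $\beta_j$ of $B_j$ is
\begin{equation}\label{linZS}
\nabla_y\beta_t=\nabla_t\beta_y.
\end{equation}

The coefficients of our operator come from a first integral
\begin{equation}\label{f}
f=\mu^{-1}+f_2\mu^{-2}+f_3\mu^{-3}+\dots,\qquad \X_tf=\X_yf=0.
\end{equation}

\begin{lemma}\label{tower}
Suppose that the $\A((\mu^{-1}))$-span of $\X_t,\X_y$ has a basis $Y_a=D_a+\mu^{-1}M_a$, $a=1,2$. Here $D_1,D_2$ are two of the total derivatives, and $M_a$ are combinations of total derivatives and $\mu\partial_\mu$ with coefficients in $\A[[\mu^{-1}]]$. Then (\ref{f}) has a solution in a tower.
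\end{lemma}

\begin{proof}
The span is closed under commutators, so $[Y_1,Y_2]=p_1Y_1+p_2Y_2$. Comparing the coefficients of $D_1$ and $D_2$ gives $p_a=O(\mu^{-1})$.

Suppose that $g=\mu^{-1}+\dots+f_{k-1}\mu^{1-k}$ satisfies $Y_ag=r_a\mu^{-k}+O(\mu^{-k-1})$. This is true for $k=2$. Apply the commutator relation to $g$. The coefficient of $\mu^{-k}$ gives $D_1r_2=D_2r_1$. Define $f_k$ by $D_af_k=-r_a$. Then $Y_a(g+f_k\mu^{-k})=O(\mu^{-k-1})$, which completes the induction.
\end{proof}

From now on $\A$ contains the coefficients of $f$. Let $\beta=(\beta_t,\beta_y)$ be a pair of Laurent polynomials over a filtered module $V$, with $\beta_t$ a polynomial. A \emph{pseudopotential} of $\beta$ is a series $Z=Z_+\in V\{\mu\}$ such that
\begin{equation}\label{Z}
\nabla_tZ=\beta_t,\qquad\nabla_yZ=\beta_y.
\end{equation}
Its existence implies (\ref{linZS}).

\begin{lemma}\label{volterra}
In a Volterra module, every solution of (\ref{linZS}) has exactly one pseudopotential, namely
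\begin{equation}\label{series}
Z=\nabla_t^{-1}\beta_t:=\sum_{n\ge0}\left(D_t^{-1}\ad B_t\right)^nD_t^{-1}\beta_t .
\end{equation}
\end{lemma}

\begin{proof}
If the coefficients of $\beta_t$ lie in $V_m$, the $n$th term is a polynomial with coefficients in $V_{m+n+1}$. So the sum belongs to $V\{\mu\}$ and solves $\nabla_tZ=\beta_t$.

Let $Y\in V\{\mu\}$ have finitely many negative powers and satisfy $\nabla_tY=0$. All its coefficients lie in some $V_n$. The equation $Y=D_t^{-1}[B_t,Y]$ then puts them in $V_{n+1}$, and so on. Hence $Y=0$. This proves uniqueness. It also applies to $Y=\nabla_yZ-\beta_y$, since $\nabla_tY=\nabla_y\beta_t-\nabla_t\beta_y=0$.
\end{proof}

\begin{theorem}\label{general}
Let $\beta$ have a pseudopotential $Z$, and put $(\R\beta)_j=\nabla_j(fZ)_+$.

(a) The pair $\R\beta$ consists of Laurent polynomials and solves (\ref{linZS}). If $B_j$ is a polynomial, then
\begin{equation}\label{Rbeta}
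(\R\beta)_j=\left(f\beta_j+[B_j,(fZ)_-]\right)_+ .
\end{equation}

(b) Let $\gamma=O(\mu^{-2})$ solve the linearized covering equations $\X_j\gamma=X_{\beta_j}f$. Then
\begin{equation}\label{Rgamma}
\R\gamma=f\gamma-X_{(fZ)_-}f=O(\mu^{-2})
\end{equation}
solves the same equations with $\R\beta$ in place of $\beta$.
\end{theorem}

\begin{proof}
By (\ref{leibniz}), $\nabla_j(fZ)=f\beta_j$. Hence
\[
\nabla_j(fZ)_+=f\beta_j-\nabla_j(fZ)_-.
\]
The left side has finitely many negative powers, and none if $B_j$ is a polynomial. The right side has finitely many positive powers. So $\R\beta$ consists of Laurent polynomials and (\ref{Rbeta}) holds. It solves (\ref{linZS}) because it has the pseudopotential $(fZ)_+$.

For (b), the third rule in (\ref{rules}) gives $\X_j(X_Zf)=X_{\beta_j}f$. The equations for $\gamma$ therefore say that $h=\gamma-X_Zf$ is annihilated by both $\X_j$. By the second rule, $\R\gamma-X_{(fZ)_+}f=fh$, and $fh$ is again annihilated by both $\X_j$.
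\end{proof}

By (\ref{series}), the coefficients of $\R\beta$ are obtained from those of $\beta$ by operators in $\Psi$. Thus $\R$ is a recursion operator as soon as it respects the form prescribed for the $B_j$. We check this in each example. By (b), it then acts on symmetries of the covering as well as on their shadows.

We turn to the hereditary property. Let $\A$ be any algebra as above that is a filtered module over itself, possibly discrete. By a symmetry we now mean a continuous derivation $\xi$ of $\A$ that commutes with the total derivatives, given together with a pseudopotential $Z_\xi$ of $(\xi B_t,\xi B_y)$. Put
\[
\delta_\xi=\xi-X_{Z_\xi},\qquad h_\xi=\delta_\xi f,\qquad J(\xi)=(Z_\xi,h_\xi).
\]
The pair $J(\xi)$ determines $\xi B_j$ and $\xi f$. By the proof above, $\R$ acts on such pairs by $\R(Z,h)=((fZ)_+,fh)$.

The identity $\nabla_j(\xi W)=\xi\nabla_jW+[\xi B_j,W]$ shows that the commutator of two symmetries has the pseudopotential
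\begin{equation}\label{comm}
Z_{[\xi,\eta]}=\xi Z_\eta-\eta Z_\xi-[Z_\xi,Z_\eta].
\end{equation}
With this choice $\delta_{[\xi,\eta]}=[\delta_\xi,\delta_\eta]$, so $h_{[\xi,\eta]}=\delta_\xi h_\eta-\delta_\eta h_\xi$.

For the scalar equations of Section \ref{operators} we add $\xi u$ to $J(\xi)$ as a third component. There $\R$ replaces it by $-\Res(fZ_\xi)$.

\begin{theorem}\label{hereditary}
The operator $\R$ is hereditary. That is, if $J(\xi')=\R J(\xi)$ and $J(\eta')=\R J(\eta)$, then
\begin{equation}\label{torsion}
J[\xi',\eta']-\R J[\xi',\eta]-\R J[\xi,\eta']+\R^2J[\xi,\eta]=0 .
\end{equation}
\end{theorem}

\begin{proof}
Put $a=Z_\xi$, $b=Z_\eta$, $\bar a=fa$, $\bar b=fb$, so that $Z_{\xi'}=\bar a_+$ and $Z_{\eta'}=\bar b_+$. Let
\begin{align*}
N={}&\xi'\bar b-\eta'\bar a-[\bar a_+,\bar b_+]
-f\left(\xi'b-\eta\bar a-[\bar a_+,b]\right)\\
&-f\left(\xi\bar b-\eta'a-[a,\bar b_+]\right)
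+f^2\left(\xi b-\eta a-[a,b]\right).
\end{align*}
We have $fW_-=O(\mu^{-2})$ for every $W$. By (\ref{comm}), the $Z$-component of the left side of (\ref{torsion}) is therefore $N_+$, and its $u$-component is $-\Res N$.

The derivatives of $a$ and $b$ cancel in $N$, leaving
\[
N=(\xi'f-f\xi f)\,b-(\eta'f-f\eta f)\,a-[\bar a_+,\bar b_+]+f[\bar a_+,b]+f[a,\bar b_+]-f^2[a,b].
\]
By (\ref{Rgamma}) and (\ref{rules}), the first two terms are
\[
-X_{\bar a_-}(f)\,b=f[\bar a_-,b]-[\bar a_-,\bar b],\qquad
X_{\bar b_-}(f)\,a=f[a,\bar b_-]-[\bar a,\bar b_-].
\]
The rules (\ref{rules}) also give $f[\bar a,b]+f[a,\bar b]-f^2[a,b]=[\bar a,\bar b]$. Hence
\[
N=[\bar a,\bar b]-[\bar a_-,\bar b]-[\bar a,\bar b_-]-[\bar a_+,\bar b_+]=-[\bar a_-,\bar b_-]=O(\mu^{-2}),
\]
and both components vanish.

In the $h$-component the derivatives of $h_\xi$ and $h_\eta$ cancel in the same way. What remains is
\[
(\delta_{\xi'}f-f\delta_\xi f)\,h_\eta-(\delta_{\eta'}f-f\delta_\eta f)\,h_\xi .
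\]
This is zero because $h_{\xi'}=fh_\xi$ and $h_{\eta'}=fh_\eta$.
\end{proof}

\section{Recursion operators for the rmdKP and rdDym equations}\label{operators}

Put $\e=\kappa+1$, $d=1$ and $\theta=1+\e\mu\partial_\mu$. For $\e\ne0$, (\ref{bracket}) is B{\l}aszak's bracket \cite{Blaszak} in other variables. Equation (\ref{ZS}) is then the compatibility condition of the nonlinear covering $w_j=w_xB_j$ with $\mu=w_x^{\e}$. For $\e=0$, $\mu$ is a constant parameter and the covering is linear.

The $B_j$ below contain terms $\mu^k/(1+k\e)$. These enter only through $\ad\left(\mu^k/(1+k\e)\right)=\mu^kD_x$, and we read them in this way when $1+k\e=0$. The identities that involve them are polynomial in $\e$, so no value of $\kappa$ is excluded.

In both cases the Lax operators combine into
\begin{equation}\label{L}
L_1=P-\mu D_x-u_{xx}\theta,\qquad L_2=Q-\mu D_y-u_{xy}\theta,
\end{equation}
where $P$ and $Q$ do not involve $\mu$. We write
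\[
P_k=P-(1+k\e)u_{xx},\qquad Q_k=Q-(1+k\e)u_{xy}.
\]

\subsection{rmdKP equation}

Take
\[
B_y=\frac{\mu}{1+\e}-u_x,\qquad B_t=\frac{\mu^2}{1+2\e}-u_x\mu+\tfrac12\e u_x^2-u_y.
\]
Then $K=u_{tx}-u_{yy}+(\frac12\e u_x^2+u_y)u_{xx}+\kappa u_xu_{xy}$, so (\ref{ZS}) is (\ref{rmdKP}). The operators $L_1=\nabla_y$ and $L_2=\nabla_t-(\mu-\e u_x)\nabla_y$ have the form (\ref{L}) with
\[
P=D_y+u_xD_x,\qquad Q=D_t+\e u_xD_y+\left(\tfrac12\e u_x^2+u_y\right)D_x .
\]
Each $Q_k$ is invertible in $\Psi$, and we put $S_k=Q_k^{-1}D_y$.

\subsection{rdDym equation}

Take
\[
B_t=u_x-\frac{\mu}{1+\e},\qquad B_y=\frac{u_y}{\mu}.
\]
Then $\mu K=u_xu_{xy}+\kappa u_yu_{xx}-u_{ty}$, so (\ref{ZS}) is (\ref{rdDym}). The operators $L_1=-\nabla_t$ and $L_2=-\mu\nabla_y$ have the form (\ref{L}) with
\[
P=-D_t+u_xD_x,\qquad Q=(1-\e)u_yD_x .
\]
Now each $P_k$ is invertible in $\Psi$, and we put $S_k=P_k^{-1}D_x$.

\subsection{The direct and inverse operators}

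Dividing the first-order parts of (\ref{L}) by $-\mu$ gives the basis required in Lemma \ref{tower}. The tower is
\begin{equation}\label{fk}
D_xf_{k+1}=(P+k\e u_{xx})f_k,\qquad D_yf_{k+1}=(Q+k\e u_{xy})f_k,\qquad f_1=1.
\end{equation}
Its first two steps have local solutions. They are $f_2=\e u_x$ and
\[
f_3=\e\left((\e+\tfrac12)u_x^2+u_y\right)\ \text{for (\ref{rmdKP})},\qquad
f_3=\e\left((\e+\tfrac12)u_x^2-u_t\right)\ \text{for (\ref{rdDym})}.
\]
Put $\Lambda=1/f=\mu+\Lambda_0+\Lambda_{-1}\mu^{-1}+\dots$

For $\beta_j=\E_\varphi B_j$, system (\ref{Z}) is equivalent in both cases to
\begin{equation}\label{LZ}
L_1Z=-\varphi_x,\qquad L_2Z=-\varphi_y .
\end{equation}
Write $Z=-\sum_{k\ge0}\sigma_k\mu^k$ and $\sigma_{-1}=\varphi$. Then (\ref{LZ}) becomes
\begin{equation}\label{ladder}
D_x\sigma_{k-1}=P_k\sigma_k,\qquad D_y\sigma_{k-1}=Q_k\sigma_k,\qquad k\ge0.
\end{equation}
A direct expansion also gives $D_yP_{-1}-D_xQ_{-1}=\pm\ell$.

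\begin{lemma}\label{residue}
Let $W\in V\{\mu\}$ satisfy $L_iW=O(\mu^{-1})$ for $i=1,2$. Then $\psi=\Res W$ solves $\ell\psi=0$ and has the pseudopotential $-W_+$.
\end{lemma}

\begin{proof}
The operators $P$, $Q$ and $\theta$ commute with $W\mapsto W_+$. Hence
\[
0=(L_1W)_+=L_1W_+-\psi_x,\qquad 0=(L_2W)_+=L_2W_+-\psi_y .
\]
This is (\ref{LZ}) for $\psi$ and $-W_+$. It implies (\ref{linZS}) for $\beta_j=\E_\psi B_j$, which is the equation $\ell\psi=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\kappa$ be any real number. For each of the equations (\ref{rmdKP}) and (\ref{rdDym}),
\begin{equation}\label{R}
\R=\sum_{k\ge1}f_k\,S_{k-1}\cdots S_1S_0
\end{equation}
is a hereditary recursion operator. In every Volterra module $V$ it has the following properties.

(a) A solution of $\ell\varphi=0$ satisfies $\R\varphi=0$ if and only if $\varphi_x=\varphi_y=0$.

(b) Let $\ell\varphi=0$, and let $\chi\in V$ solve the compatible system $\chi_x=P_{-1}\varphi$, $\chi_y=Q_{-1}\varphi$. Then
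\begin{equation}\label{Rinv}
\psi=\chi+\Lambda_0\varphi+\sum_{k\ge1}\Lambda_{-k}\,S_{k-1}\cdots S_0\varphi
\end{equation}
satisfies $\ell\psi=0$ and $\R\psi=\varphi$. Thus (\ref{Rinv}) defines the inverse recursion operator.
\end{theorem}

\begin{proof}
Each $S_k$ has order $-1$ in $D_t$, so (\ref{R}) converges in $\Psi$. Let $\ell\varphi=0$, and let $Z$ be the pseudopotential from Lemma \ref{volterra}. By (\ref{ladder}), $\sigma_k=S_k\cdots S_0\varphi$. Hence $\R\varphi=-\Res(fZ)$.

Since $f$ is a first integral, $L_1(-fZ)=f\varphi_x$ and $L_2(-fZ)=f\varphi_y$. Both are $O(\mu^{-1})$. By Lemma \ref{residue}, $\R\varphi$ solves the linearized equation and has the pseudopotential $(fZ)_+$. So (\ref{R}) is a recursion operator and induces the operator of Theorem \ref{general}. It is hereditary by Theorem \ref{hereditary}.

(a) If $\R\varphi=0$, then $(fZ)_+=0$ by the uniqueness in Lemma \ref{volterra}. Also $\Res(fZ)=0$, so $fZ=O(\mu^{-2})$ and $Z=O(\mu^{-1})$. Hence $Z=0$, and (\ref{LZ}) gives $\varphi_x=\varphi_y=0$. Conversely, these two conditions give $Z=0$.

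(b) Put $F=\chi\mu^{-2}+\varphi\mu^{-1}-Z$. By (\ref{ladder}) and the equations for $\chi$, we have $L_iF=O(\mu^{-2})$. So Lemma \ref{residue} applies to $W=\Lambda F$, whose residue is (\ref{Rinv}). Finally,
\[
\R\psi=\Res(fW_+)=\Res(fW)=\Res F=\varphi .\qedhere
\]
\end{proof}

\begin{remark}
For $\kappa=-1$ we may take $f=\mu^{-1}$. Then $\R=S_0$ and $\R^{-1}\varphi=\chi$, and (\ref{LZ}) is the system of \cite{M12} with $\lambda=\mu$. The two operators of that paper are $-\R(1-\lambda\R)^{-1}$ and $\lambda-\R^{-1}$.

In general, (\ref{ladder}) shows that $\sigma_k$ is annihilated by
\[
D_yP_k-D_xQ_k=\pm\ell+(k+1)\,\e\,(u_{xy}D_x-u_{xx}D_y).
\]
So for $\kappa\ne-1$ a single step of Morozov's type leads to a different linear equation. The weights $f_k$ combine all the steps into a solution of the original one.
\end{remark}

The series also has an analytic meaning. Let $\mathcal C$ be the space of \emph{causal} germs at the origin. These are smooth functions of real $t$ and complex $x,y$ that are holomorphic in $x,y$ and vanish for $t\le0$. For analytic $u$, the method of characteristics shows that the operators $Q_k$ or $P_k$ inverted in $S_k$ are bijective on $\mathcal C$.

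\begin{theorem}\label{convergence}
Let $u$ be an analytic solution of (\ref{rmdKP}) or (\ref{rdDym}) near the origin. Then $f$ can be chosen holomorphic in $(t,x,y,\mu^{-1})$ near the origin. With this choice, for every $\varphi\in\mathcal C$ with $\ell\varphi=0$, the series $\R\varphi$ converges uniformly near the origin. Its sum lies in $\mathcal C$ and solves the linearized equation.
\end{theorem}

\begin{proof}
Put $\nu=\mu^{-1}$. The fields $Y_1,Y_2$ of Lemma \ref{tower} are holomorphic near $\nu=0$ and involutive. On $\nu=0$ they equal $\partial_x,\partial_y$. The Frobenius theorem gives a first integral $f$ equal to $\nu$ on $x=y=0$, and it has the form (\ref{f}). Choose $\rho$ so that $f$ is holomorphic for $|\mu|>\rho/2$.

The equation $\nabla_tZ=\E_\varphi B_t$ is linear and of first order, with coefficients polynomial in $\mu$. Solve it along characteristics, with $Z=0$ for $t\le0$. For $(t,x,y)$ small enough this gives a smooth $Z$ that is holomorphic in $x$, $y$ and in $\mu$ for $|\mu|<3\rho$.

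For $\mu\neq0$, the function $Y=\nabla_yZ-\E_\varphi B_y$ satisfies $\nabla_tY=0$ and vanishes for $t\le0$. The characteristics preserve the set $\mu\ne0$, so $Y=0$. Thus (\ref{ladder}) holds, and the Taylor coefficients of $-Z$ are $\sigma_k=S_k\cdots S_0\varphi$.

The Cauchy estimates give $|f_k|\le C\rho^k$ and $|\sigma_k|\le C(2\rho)^{-k}$. So the series converges geometrically to
\[
-\frac1{2\pi i}\oint_{|\mu|=\rho}fZ\,d\mu\in\mathcal C .
\]
The proof of Lemma \ref{residue} applies unchanged to the convergent Laurent series of $-fZ$.
\end{proof}

\subsection{Two further examples}\label{further}

\begin{example}
Let $d=1$, $\theta=\partial_\mu$, $B_y=\frac12\mu^2-u_x$ and $B_t=\frac13\mu^3-u_x\mu-u_y$. Then (\ref{ZS}) is the potential dispersionless KP equation
\[
u_{yy}=u_{tx}+u_xu_{xx}.
\]
The operators $L_1=\nabla_y$ and $L_2=\nabla_t-\mu\nabla_y$ have the form (\ref{L}) with $P=D_y$ and $Q=D_t+u_xD_x$, and (\ref{Z}) again becomes (\ref{LZ}). Lemmas \ref{tower} and \ref{residue} apply as before. Therefore
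\[
\R\varphi=\Res\left(f\,\nabla_t^{-1}(\mu\varphi_x+\varphi_y)\right),\qquad
f=\mu^{-1}+u_x\mu^{-3}+u_y\mu^{-4}+\dots,
\]
is a hereditary recursion operator for this equation.
\end{example}

\begin{example}
Let $d=2$, $x^2=z$, $\theta_1=\partial_\mu$ and $\theta_2=1-\mu\partial_\mu$. Then (\ref{bracket}) is the contact bracket. Sergyeyev's $(3+1)$-dimensional systems \cite{S18} are the equations (\ref{ZS}) with
\[
B_y=\mu^{m+1}+\sum_{i=0}^mv_i\mu^i,\qquad
B_t=\mu^{n+1}+\frac nm\,v_m\mu^n+\sum_{i=0}^{n-1}w_i\mu^i,\qquad m,n\ge1.
\]
Assume $m\ne n$. Modulo $O(\mu^{-2})$,
\begin{align*}
\frac{\X_y}{m\mu^{m+1}}&=D_z+\frac1\mu\left(-\frac{m+1}mD_x+\frac{m-1}m\,v_mD_z-\frac{v_{m,z}}m\,\mu\partial_\mu\right),\\
\frac{\X_t}{n\mu^{n+1}}&=D_z+\frac1\mu\left(-\frac{n+1}nD_x+\frac{n-1}m\,v_mD_z-\frac{v_{m,z}}m\,\mu\partial_\mu\right).
\end{align*}
The second line minus the first, multiplied by $\mu$, is
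\[
\left(\frac1m-\frac1n\right)D_x+\frac{n-m}m\,v_mD_z+O(\mu^{-1}).
\]
So Lemma \ref{tower} applies with the pair $D_z,D_x$.

Put $r=\Res(fZ)$. By (\ref{Rbeta}), $(\R\beta)_y=-m\,r_z\mu^m+O(\mu^{m-1})$ and $(\R\beta)_t=-n\,r_z\mu^n+O(\mu^{n-1})$. Hence $\R$ respects the form of the $B_j$. By Theorems \ref{general} and \ref{hereditary}, each of these systems has a hereditary recursion operator.
\end{example}

\section{Actions of recursion operators on symmetries}\label{actions}

We return to (\ref{rmdKP}) and (\ref{rdDym}). The induction of Lemma \ref{tower} also works with the leading term $t$, and for the operators $-\mu^{-1}L_i$ with the leading term $1$. It gives series
\[
T=t+T_1\mu^{-1}+\dots,\quad \X_jT=0,\qquad\qquad G=1+O(\mu^{-1}),\quad \nabla_jG=0.
\]
The pair $(D_xT_1,D_yT_1)$ equals $(0,1)$ for (\ref{rmdKP}) and $(-1,0)$ for (\ref{rdDym}). Let $\tau$ be the tower formed by the coefficients of $f$, $T$ and $G$. For a function $A(t)$ put
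\[
\Phi_n(A)=\Res\left(\Lambda^{n-1}A(T)\,G\right),\qquad n\ge0,
\]
where $A(T)$ is expanded at $T=t$. Residues of this kind are known as additional symmetries of dispersionless hierarchies \cite{TT,Manas}. We show that they are generated by $\R^{-1}$ and that they determine $\R$.

\begin{theorem}\label{hierarchy}
For every $\kappa$, each $\Phi_n(A)$ is the shadow of a nonlocal symmetry in $\tau$ with a polynomial pseudopotential, and
\begin{equation}\label{chain}
\Phi_0(A)=A,\qquad \R\Phi_0(A)=0,\qquad \R\Phi_{n+1}(A)=\Phi_n(A).
\end{equation}
Any operator in $\Psi$ that satisfies (\ref{chain}) in the module $\mathcal N$ of Example \ref{exN} is congruent to $\R$ modulo $\Psi\ell$.
\end{theorem}

\begin{proof}
The series $F=\Lambda^{n-1}A(T)G$ satisfies $\nabla_jF=0$. By Lemma \ref{residue}, $\Phi_n$ is a shadow with the pseudopotential $-F_+$, which is a polynomial and is zero for $n=0$. For $n\ge1$ we get $\R\Phi_n=\Res(fF_+)=\Res(fF)=\Phi_{n-1}$.

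Next, $\nabla_jF_-=\E_{\Phi_n}B_j$. As in Theorem \ref{general}(b), the variations $X_{F_-}f$, $X_{F_-}T$ and $[F_-,G]$ therefore solve the linearized equations of $\tau$. They leave the leading terms of $f$, $T$ and $G$ unchanged, so they extend $\Phi_n$ to a symmetry of $\tau$.

For uniqueness, let $M\in\Psi$ annihilate all $\Phi_n$, and let $M_kD_t^k$ be its leading term. We have
\[
\Phi_n=\frac{T_1^n}{n!}\,A^{(n)}+\text{terms with lower derivatives of }A.
\]
Hence $M_k(T_1^n)=0$ for all $n$. For (\ref{rmdKP}), write $M_k=\sum_jc_jD_y^j+M'D_x$. Taking $n=0,1,2,\dots$ in turn gives $c_j=0$ for all $j$. Since the leading term of $\ell$ is $\pm D_xD_t$, we can lower the order of $M$ by subtracting an element of $\Psi\ell$. Repeating this and using the closedness of $\Psi\ell$, we get $M\in\Psi\ell$. For (\ref{rdDym}), exchange $x$ and $y$.
\end{proof}

By (\ref{chain}), the $\Phi_n(A)$ are linearly independent for $A\neq0$. The first steps of such a chain can be made within the contact symmetries. We list them with the nonzero $\sigma_k$. Each line is checked by substitution into (\ref{ladder}). The action of $\R$ is then the finite sum $\sigma_0+f_2\sigma_1+f_3\sigma_2$, with the local $f_2,f_3$ given above.

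\subsection{rmdKP equation}

Starting from $\psi_0=A$, we have
\begin{align*}
\psi_1&=A'y-Au_x,\qquad \sigma_0=A;\\[4pt]
\psi_2&=\tfrac12A''y^2+A'(x-yu_x)-(1+\e)Au_y,\\
&\qquad\sigma_0=A'y-(1+\e)Au_x,\quad\sigma_1=A;\\[4pt]
\psi_3&=\tfrac16A'''y^3+A''\left(xy-\tfrac12y^2u_x\right)\\
&\quad+A'\left((1-\e)u-xu_x-(1+\e)yu_y\right)-(1+2\e)Au_t,\\
&\qquad\sigma_0=\tfrac12A''y^2+A'\left(x-(1+\e)yu_x\right)+(1+2\e)A\left(\tfrac12\e u_x^2-u_y\right),\\
&\qquad\sigma_1=A'y-(1+2\e)Au_x,\quad\sigma_2=A.
\end{align*}
This gives $\R\psi_n=\psi_{n-1}$ for $n=1,2,3$. For $\e=0$ these are, up to sign, the four families of contact symmetries in \cite{M12}.

\subsection{rdDym equation}

Again starting from $\psi_0=A$, we have
\begin{align*}
\psi_1&=-A'x-Au_x,\qquad\sigma_0=A;\\[4pt]
\psi_2&=\tfrac12A''x^2+A'\left(xu_x-(1-\e)u\right)+(1+\e)Au_t,\\
&\qquad\sigma_0=-A'x-(1+\e)Au_x,\quad\sigma_1=A,
\end{align*}
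and $\R\psi_n=\psi_{n-1}$ for $n=1,2$. For $A=1$ the next member is $\psi_3=(1+2\e)s$, where $s$ is the nonlocal variable defined by
\begin{align*}
s_x&=-u_{tt}+(1-\e)u_xu_{tx}-\left(u_t-\tfrac12\e u_x^2\right)u_{xx},\\
s_y&=(1-\e)u_y(u_{tx}+\e u_xu_{xx})-\left(u_t+\tfrac12\e u_x^2\right)u_{xy}.
\end{align*}
Here $\sigma_0=(1+2\e)(u_t+\frac12\e u_x^2)$, $\sigma_1=-(1+2\e)u_x$ and $\sigma_2=1$, so $\R\psi_3=(1+\e)u_t$.

\section{Conclusion}

The recursion operators of \cite{M12} extend from $\kappa=-1$ to the whole rmdKP and rdDym families, and the extension is hereditary. The same construction covers the dispersionless KP equation and systems with polynomial contact Lax pairs.

The operators act on the symmetries that have a pseudopotential. These include all solutions of the linearized equation in Volterra modules, all causal solutions over an analytic $u$, and the hierarchies of Section \ref{actions}. We have not studied the action on scaling symmetries, or on the symmetries of (\ref{rdDym}) that contain an arbitrary function of $y$.

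Two questions remain open. One is to extend the construction to Lax pairs with movable poles. The other is whether a recursion operator with coefficients in a tower can serve as an integrability test, in the spirit of \cite{MY}.

\end{document}
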